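\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\title[Approximate fibrations of minimal dimension]{Finiteness obstructions and approximate fibrations of minimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\asmb}{asmb}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\IK}{\mathbb K}
\newcommand{\calc}{\mathcal C}
\newcommand{\calf}{\mathcal F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\rprod}{{\prod}'}

\theoremstyle{plain}
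\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\begin{abstract}
Let $p$ be a fibration with connected fiber $F$ over a finite connected simplicial complex $B$. We show that $p$ is equivalent to an approximate fibration with compact ANR total space if and only if $F$ is finitely dominated and $\chi(B)$ times its Wall obstruction vanishes in a $K$-theoretic homology group of $B$. The total space can then be chosen to be an ENR. Its least possible dimension is the dimension of $B$ plus the cohomological dimension of $F$, whenever this sum is at least five. We also determine which simple homotopy types occur.
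\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Up to homotopy every map is a fibration, but the total space of this fibration is usually far from compact. Compactness is easier to achieve for the \emph{approximate fibrations} of Coram and Duvall \cite{CD}. These are the maps for which every homotopy lifting problem has a solution up to an arbitrarily fine open cover of the base. This paper determines when a fibration can be replaced by a compact approximate fibration, and how small its total space can be. All fibrations are Hurewicz fibrations whose fibers have the homotopy type of CW complexes.

\begin{definition}
A \emph{compact model} of a fibration $p\colon E\to B$ is a compact ANR $X$ together with a homotopy equivalence $\varphi\colon X\to E$ such that $p\circ\varphi$ is an approximate fibration.
\end{definition}

Steimle \cite[Theorem 1.2]{St} proved that a fibration over a finite simplicial complex has a compact ENR model if its fiber is homotopy finite. This hypothesis is not necessary. Ferry \cite{Fe} found compact models over $S^1$ for all finitely dominated fibers, and Chapman and Ferry \cite{CF} constructed approximate fibrations with non-finite fibers over bases of Euler characteristic zero.

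There is a single obstruction behind these results. Let $B$ be a finite connected simplicial complex and let the fiber $F$ be connected, with fundamental group $\pi$. For a closed simplex $\sigma$ of $B$ let $\Pi E_\sigma$ be the fundamental groupoid of $E_\sigma=p\inv(\sigma)$. With $\IK$ denoting non-connective algebraic $K$-theory, put
\[H_j(B;\IK(p))=\pi_j\hocolim_{\sigma}\IK(\IZ\Pi E_\sigma).\]
Let $\widetilde H_0(B;\IK(p))$ be the quotient of $H_0(B;\IK(p))$ by the classes of free modules. The inclusion of the fiber induces $\iota_*\colon\widetilde K_0(\IZ\pi)\to\widetilde H_0(B;\IK(p))$. If $F$ is finitely dominated, with Wall obstruction $w(F)$, define
\[o(p)=\chi(B)\cdot\iota_*w(F)\in\widetilde H_0(B;\IK(p)).\]
The \emph{cohomological dimension} of such an $F$ is the largest $d$ with $H^d(F;\IZ\pi)\neq0$. Our main result is:

\begin{theorem}\label{main}
Let $p\colon E\to B$ be a fibration with connected fiber $F$ over a finite connected simplicial complex of dimension $n$.
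\begin{enumerate}[(i)]
\item $p$ has a compact model if and only if $F$ is finitely dominated and $o(p)=0$.
\item Suppose this holds, and let $d$ be the cohomological dimension of $F$. Then $p$ has a compact model which is an ENR of dimension at most $\max(n+d,5)$. Every compact model has dimension at least $n+d$.
\end{enumerate}
\end{theorem}

So the minimal dimension is exactly $n+d$ if $n+d\geq5$. If $n+d\leq3$ we also obtain a model of dimension at most four. We do not determine the minimum for $n+d\leq4$. The connectivity assumptions are harmless, see Remark \ref{disconnected}.

Often the criterion can be stated without spectra.

\begin{corollary}\label{explicit}
Let $F$ be finitely dominated. If $\chi(B)\cdot w(F)$ vanishes in the coinvariants of $\widetilde K_0(\IZ\pi)$ under $\pi_1B$, then $p$ has a compact ENR model. The converse holds if $K_j(\IZ\pi)=0$ for all $j<0$, or if $n\leq1$, or if $p$ is trivial.
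\end{corollary}

Example \ref{examples} gives fibrations which have compact models although both $\chi(B)$ and $w(F)$ are non-zero. It also gives a fibration with finitely dominated fiber and homotopy finite total space which has none.

The vanishing of $o(p)$ is invariant under pull-back along homotopy equivalences, so it makes sense over any compact connected ANR.

\begin{corollary}\label{ANR}
Theorem \ref{main}(i) holds over every compact connected ANR $B$. If $B$ is an ENR and a compact model exists, then there is one whose total space is a finite simplicial complex.
\end{corollary}

A compact ANR has a canonical simple homotopy type, so two compact models can be compared by Whitehead torsion. The inclusions $E_\sigma\subset E$ induce an assembly map $\asmb\colon H_1(B;\IK(p))\to\Wh(\pi_1E)$.

\begin{theorem}\label{simple}
In the situation of Theorem \ref{main}, let $(X,\varphi)$ be a compact model. As $(X',\varphi')$ runs through all compact models, the torsion of $\varphi\inv\varphi'$ runs exactly through the image of $\asmb$. Every value is attained by an ENR of dimension at most $\max(n+d,5)$.
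\end{theorem}

The nature of these obstructions is familiar from controlled topology. Controlled finiteness obstructions and torsions are due to Chapman \cite{Ch83} and Quinn \cite{Q1,Q2}, and Quinn identified the groups in which they lie with homology \cite{Q2,Q3}. On Hilbert cube manifolds, Chapman's theorem \cite{Ch80} leads from $\eps$-fibrations to approximate fibrations. What we add is the explicit criterion for an arbitrary fibration and a direct construction which reaches the optimal dimension. We prove the controlled statements that we use.

Here is an outline of the construction. The class $o(p)$ is the reduced Euler class of the chain complex of $E$, with control in $B$. If it vanishes, we find finite complexes $K_i$ which approximate $E$ better and better over $B$, and such that $K_i$ and $K_{i+1}$ have a small common expansion. The union of these expansions has an ENR compactification, in the spirit of \cite{CS}, and this is the model. The expansions slide the top cells, which costs one dimension. To save it, we put the top cells into a fixed complex $A$ and map them to $B$ by space-filling maps. They are then correct at all scales at once, and only cells of lower dimension have to move.

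Sections \ref{sec:modules} and \ref{sec:chains} set up the algebra. Section \ref{sec:necessity} proves necessity and the lower bound. Sections \ref{sec:cells} and \ref{sec:limit} construct a model relative to a given complex $A$, and section \ref{sec:top} constructs $A$. Theorem \ref{main} and its corollaries are deduced in section \ref{sec:result}, and Theorem \ref{simple} in section \ref{sec:simple}.

\section{Controlled modules}\label{sec:modules}

Unless stated otherwise, $p$ is as in Theorem \ref{main}. Let $V$ be the vertex set of $B$, and give $B$ the maximum metric in barycentric coordinates, with open balls $O(b,\eps)$. In a space $X$ over $B$, all distances and diameters are measured in $B$, and $X_U$ denotes the preimage of $U\subset B$.

\begin{lemma}\label{balls}
For $\eps\leq|V|^{-2}$ there is a contractible open set $U$, contained in the open star of a vertex, with $O(b,\eps)\subset U\subset O(b,|V|\eps)$.
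\end{lemma}

\begin{proof}
Let $b_u$ be a largest coordinate of $b$, and let $U$ consist of the $y\in B$ with $|y_v-b_v|<\eps$ for all $v\neq u$. The inclusions are clear, and $y_u>0$ on $U$. Obtain $b'\in U$ from $b$ by transferring all coordinates less than $\eps$ to the vertex $u$. The carrier of $b'$ is a face of the carrier of every $y\in U$, so $U$ is star-shaped about $b'$.
\end{proof}

If $x,y\in E$ lie over a common open star $\St(v)$, let $\Pi(x,y)$ be the set of homotopy classes of paths from $x$ to $y$ in $E_{\St(v)}$. It does not depend on $v$, because non-empty intersections of open stars are contractible. Such classes can be composed as long as all points involved are close together.

A sequence $\eps=(\eps_i)$ of positive numbers is \emph{small} if $\sum\eps_i<\infty$. Distances or diameters depending on $i$ are small if they are bounded by a small sequence. A sequence of homotopies is small if its tracks have small diameter. \emph{All statements about sequences refer to sufficiently large $i$.} For abelian groups we write $\rprod_iG_i=\prod_iG_i/\bigoplus_iG_i$, and for additive categories $\rprod_i=\colim_k\prod_{i\geq k}$.

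\begin{definition}
An object $M$ of the additive category $\calc$ is a sequence of finite sets $M_i$ with maps to $E$. A morphism $M\to M'$ is the germ of a sequence of matrices with entries in $\IZ\Pi(x,y)$, for $x\in M_i$ and $y\in M'_i$. We require that for some small $\eps$ the entries vanish whenever $x$ and $y$ have distance more than $\eps_i$.
\end{definition}

A \emph{based isomorphism} is one given by bijections $M_i\to M_i'$ and single elements of the sets $\Pi(x,y)$. For a sequence of any kind, a superscript $+$ denotes the shift, as in $M^+_i=M_{i+1}$.

\begin{lemma}\label{based}
If $M\cong M'$, then there are an object $I$ and a based isomorphism $M\oplus I\to M'\oplus I$.
\end{lemma}

\begin{proof}
Augmentation to $\IZ$ shows that $|M_i|=|M'_i|$. Choose a bijection, and join corresponding points by chains $x_0,\dots,x_l$ in $E$ with steps of length at most $2^{-i}$. Let $I_i$ consist of the inner points of these chains, and send $x_k$ to $x_{k+1}$.
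\end{proof}

For a subcomplex $D\subset B$ let $\calc(D)$ be the full subcategory of objects lying over $D$. Let $\calf(\sigma)$ be the category of finite sets over $E_\sigma$ and matrices over $\IZ\Pi E_\sigma$, so that $\IK\calf(\sigma)=\IK(\IZ\Pi E_\sigma)$. Forgetting control gives functors $u_\sigma\colon\calc(\sigma)\to\rprod_i\calf(\sigma)$, natural in $\sigma$. The next result is a version of Quinn's assembly and stability theorems \cite{Q3}.

\begin{proposition}\label{Ktheory}
There are isomorphisms $K_j(\calc)\cong\rprod_iH_j(B;\IK(p))$ which commute with the shift. On classes coming from $\calc(\sigma)$ they are induced by $u_\sigma$.
\end{proposition}

\begin{proof}
We use that $\IK$ turns Karoubi filtrations into fiber sequences \cite{CP}, and that it commutes with filtered colimits and with infinite products of additive categories (Carlsson's theorem, see \cite[Theorem 1.2]{KW}).

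Let $D=D_1\cup D_2$ and $D_0=D_1\cap D_2$. An object at small distance from $D_1$ is isomorphic to one over $D_1$. A morphism between such an object and $M\in\calc(D)$ factors through the part of $M$ within a small distance of $D_1$. So these parts define a Karoubi filtration of $\calc(D)$ by the isomorphism closure of $\calc(D_1)$. The functor
\[\calc(D_2)/\calc(D_0)\to\calc(D)/\calc(D_1)\]
is clearly full and essentially surjective. It is faithful because a point of $D_2$ within $\eps<1/|V|$ of $D_1$ is within $|V|\eps$ of $D_0$. Hence $\IK\calc(-)$ takes unions to homotopy push-outs, and induction over the simplices gives
\[\hocolim_\sigma\IK\calc(\sigma)\simeq\IK\calc.\]

Next we show that $\IK u_\sigma$ is an equivalence. Up to equivalence, objects of $\calc(\sigma)$ are sequences of based free $\IZ\pi$-modules whose basis elements are labelled by points of $\sigma$, and $u_\sigma$ forgets the labels. Let $h_t$ be the endofunctor which moves the labels by the linear contraction to a vertex. Then $h_0=\id$, and $h_1$ is $u_\sigma$ followed by a section of $u_\sigma$. Put
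\[(TM)_i=\bigoplus_{0<k<2^i}h_{k/2^i}M_i.\]
Moving each summand to the next one is a natural isomorphism $h_0\oplus T\cong T\oplus h_1$. So $h_1$ induces the identity on $K$-groups, as required.

Finally, the finite homotopy colimit over $\sigma$ commutes with products and with filtered colimits of spectra.
\end{proof}

\section{Controlled chain complexes}\label{sec:chains}

A \emph{module} is a contravariant additive functor from $\calc$ to abelian groups. We identify objects of $\calc$ with the modules they represent and call them \emph{free}. The word \emph{projective} is reserved for their direct summands.

A chain complex of modules \emph{has dimension $\leq m$} if it is quasi-isomorphic to a complex of projectives in degrees $0,\dots,m$. It then has an Euler class in $\widetilde K_0(\calc)$, the quotient of $K_0(\calc)$ by the classes of free modules. As over a ring, Euler classes are additive and dimension bounds pass to extensions. If a complex of dimension $\leq m$ has no homology below degree $m$, its homology in degree $m$ is projective. By Proposition \ref{Ktheory},
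\[\widetilde K_0(\calc)\cong\rprod_i\widetilde H_0(B;\IK(p)).\]

Let $\bX=(f_i\colon X_i\to E)$ be a sequence of spaces over $E$. A single space is regarded as a constant sequence. For $x\in E$ let $X_i(x,\eps)$ be the covering space of $(X_i)_{O(px,\eps)}$ whose fiber over $z$ is $\Pi(x,f_iz)$. Singular chains define a complex of modules
\[S(\bX)(M)=\colim_{\eps\text{ small}}\ \rprod_i\bigoplus_{x\in M_i}S_*\bigl(X_i(x,\eps_i)\bigr),\]
on which morphisms act by composition of paths. Relative complexes $S(\bX,\bX')$ are defined by mapping cones, or by quotients in the case of inclusions. Their homology modules are written $H_k(\bX,\bX')$.

Homology commutes with the colimit and the products in this formula. So small homotopies of the $f_i$ and small deformation retractions do not change $S(\bX)$, up to quasi-isomorphism. If $\bX$ consists of finite simplicial complexes of small mesh, then $S(\bX)$ is quasi-isomorphic to the simplicial chain complex, which in degree $k$ is free on the $k$-simplices. Indeed, there is a subcomplex between the preimage of a ball and the preimage of a slightly larger ball. In particular, fine subdivisions show that $S(A)$ has Euler class zero for every finite simplicial complex $A$ with a continuous map to $E$.

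\begin{lemma}\label{excision}
Let $X_i$ arise from $X'_i$ by attaching finitely many closed cofibration pairs $(Z_{il},Z'_{il})$ of small diameter along maps $Z'_{il}\to X'_i$. Choose $z_{il}\in f_i(Z_{il})$. Suppose that the chain complex of $(Z_{il},Z'_{il})$ over $\IZ\Pi(z_{il},z_{il})$ is equivalent to a complex $P_{il}$ of finitely generated projectives in degrees $0,\dots,m$. Then $S(\bX,\bX')$ is quasi-isomorphic to the complex of projectives obtained by placing each $P_{il}$ at $z_{il}$.
\end{lemma}

\begin{proof}
Let $U$ be a ball, and let $U'$ be a concentric ball whose radius is larger by a bound for the diameters of the pieces. The inclusion of the pair over $U$ into the pair over $U'$ factors through
\[\Bigl((X_i')_{U'}\cup\bigcup Z_{il},\ (X'_i)_{U'}\Bigr),\]
where we use the pieces that meet $(X_i)_U$. Ordinary excision applies to this pair. So in the colimit we may replace the relative chains at $x$ by the direct sum of the relative chains of the nearby pieces, and these by the complexes $\IZ\Pi(x,z_{il})\otimes P_{il}$.
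\end{proof}

For instance, if the pieces are $k$-cells, the only homology is the free module on these cells, in degree $k$.

\begin{proposition}\label{euler}
If $F$ is finitely dominated, then $S(E)$ has dimension $\leq n+d$, and its Euler class is the constant sequence $o(p)$.
\end{proposition}

\begin{proof}
The $\IZ\pi$-chain complex of $F$ is equivalent to a complex $P$ of finitely generated projectives in degrees $0,\dots,d$. Choose subdivisions $B_i$ of small mesh, and filter $E$ by the preimages of their skeleta. Lemma \ref{excision} applies to each step, with pieces $(E_\tau,E_{\partial\tau})$ and chain complexes $\Sigma^{\dim\tau}P$. This gives the dimension bound.

To compute the Euler class, group the simplices $\tau$ by their carriers in $B$ and apply Proposition \ref{Ktheory}. The image of the Wall obstruction of a fiber over $\sigma$ is that of $w(E_\sigma)$. As $B$ is connected, it is the same for all fibers. So the $i$-th component of the Euler class is
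\[\sum_{\tau\in B_i}(-1)^{\dim\tau}\iota_*w(F)=\chi(B)\cdot\iota_*w(F).\qedhere\]
\end{proof}

\section{Necessary conditions}\label{sec:necessity}

We recall three groups of standard results. Let $Q$ denote the Hilbert cube.

\begin{fact}[{\cite{CD}, \cite[\S12, in particular Theorem 12.15]{HTW}}]\label{criterion}
Let $X$ and $B$ be compact ANRs, $p\colon E\to B$ a fibration and $\varphi\colon X\to E$ a map. The following are equivalent.
\begin{enumerate}[(a)]
\item $(X,\varphi)$ is a compact model.
\item $X_U\to E_U$ is a weak equivalence for every open $U\subset B$.
\item For every $\eps>0$ there are $\psi\colon E\to X$ and homotopies $\psi\varphi\simeq\id$ and $\varphi\psi\simeq\id$ with tracks of diameter less than $\eps$.
\end{enumerate}
\end{fact}

\begin{fact}[Wall \cite{W1,W2}]\label{wall}
A connected CW complex $Y$ is finitely dominated if and only if $\pi_1Y$ is finitely presented and its $\IZ\pi_1Y$-chain complex is equivalent to a finite complex of finitely generated projectives. In that case $Y$ is homotopy equivalent to a finite-dimensional complex, and the following hold for every map $K\to Y$ from a finite complex.
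\begin{enumerate}[(a)]
\item For $k\geq2$ it can be made $k$-connected by attaching finitely many cells of dimension $\leq k$ to $K$.
\item Let $k\geq3$. Suppose that the relative chain complex is equivalent to a complex of finitely generated projectives in degrees $\leq k$ with reduced Euler class zero. Then the map can be made a homotopy equivalence in the same way.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite{Ch76,Ch77,La}}]\label{Qfacts}
For a compact ANR $X$ there is a finite simplicial complex $K$ with $X\times Q\cong K\times Q$. This defines the simple homotopy type of $X$. Cell-like maps between compact ANRs are simple, and are homotopy equivalences over every open set. A simple homotopy equivalence of compact $Q$-manifolds is homotopic to a homeomorphism.
\end{fact}

Finite domination in the next statement is well known; compare \cite[Lemma 9.1]{FLS}.

\begin{proposition}\label{necessity}
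If $p$ has a compact model $X$, then $F$ is finitely dominated, $\dim X\geq n+d$, and $o(p)=0$.
\end{proposition}

\begin{proof}
Choose open balls $U'$ and $U$ about a point $b$ in the interior of an $n$-simplex, with $\overline{U'}\subset U$. By Fact \ref{criterion}, the inclusion $X_{U'}\to X_U$ is a homotopy equivalence between ANRs of the homotopy type of $F$. It factors through a compact space, so $F$ is finitely dominated.

With coefficients in $\IZ\pi$, the map
\[H^{n+d}(X_U,X_{U-b})\to H^{n+d}(X_U,X_{U-\overline{U'}})\]
agrees with the corresponding map for $E$. It is therefore an isomorphism between copies of $H^d(F;\IZ\pi)\neq0$. It factors through the compactly supported cohomology $H_c^{n+d}(X_{U'})$, so $\dim X\geq n+d$.

For the last claim, replace $X$ by the compact model $X\times Q\cong K\times Q$. Put $K_i=K\times[0,1]^{l_i}$, with $l_i$ so large that the deformation retractions of $X$ onto $K_i$ are small. Triangulate the $K_i$ with small mesh, and let $C_*$ be the simplicial chain complex. Then $C_*\simeq S(X)\simeq S(E)$. Since $\dim K_i$ may be unbounded, we still have to show that the Euler class of $C_*$ vanishes.

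We claim that for some fixed $m$ there are small homotopies from the identity of $K_i$ into the $(m-1)$-skeleton. Let $F'\simeq F$ be a finite-dimensional CW complex and put $m=n+\dim F'+1$. Attach copies of $\tau\times F'$ along cellular maps, one for each simplex $\tau$ of a subdivision $B_i$ of small mesh. This gives $(m-1)$-dimensional complexes $E'_i\to E$ with subcomplexes $E'_i(\tau)$ mapping to $E_\tau$ by homotopy equivalences.

After a small homotopy, $K_i\to E$ covers a simplicial map from a subdivision to $B_i$. It can then be lifted to $E'_i$ simplex by simplex, up to a small homotopy. By Fact \ref{criterion}(c), the identity of $K_i$ thus factors through $E_i'$ up to a small homotopy. Cellular approximation moves points only within their carriers in $K_i$. It proves the claim and lets us take the homotopies to be cellular.

The sum $C=\bigoplus_kC_k$ is finite for each $i$, so it is an object of $\calc$. The homotopies give an endomorphism $s$ of $C$ of degree one with $\partial s+s\partial=1$ in degrees $\geq m$. In these degrees $\partial s$ and $s\partial$ are complementary idempotents. Moreover $\partial$ maps the image of $s\partial$ in $C_{k+1}$ isomorphically onto the image of $\partial s$ in $C_k$, with inverse $s$, for all $k\geq m$ at once. Let $P$ be the image of $s\partial$ in $C_m$. Then $C_*$ is equivalent to $P\to C_{m-1}\to\dots\to C_0$, and
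\[P\oplus\bigoplus_{k\geq0}C_{m+2k+1}\cong\bigoplus_{k\geq0}C_{m+2k}.\]
Both sums are objects of $\calc$. So the Euler class vanishes, and $o(p)=0$ by Proposition \ref{euler}.
\end{proof}

\section{Cells and expansions}\label{sec:cells}

From now on $F$ is finitely dominated. A \emph{$k$-cell over} $f\colon X\to E$ is a pair of maps $u\colon S^{k-1}\to X$ and $v\colon D^k\to E$ such that $v$ extends $fu$. Its diameter is that of $v(D^k)$. It is \emph{$\eps$-trivial} if $u$ extends to a map $\bar u\colon D^k\to X$ with $f\bar u\simeq v$ rel $S^{k-1}$, by a homotopy whose image has diameter at most $\eps$.

\begin{definition}
A sequence $\bX$ over $E$ is \emph{$k$-connected} if for every small $\delta$ there is a small $\eps$ such that all cells over $X_i$ of dimension $\leq k$ and diameter $\leq\delta_i$ are $\eps_i$-trivial.
\end{definition}

This property is invariant under small homotopies of the $f_i$ and under small deformation retractions. By cellular approximation, it is preserved when we attach cells of small diameter and dimension $\geq k$, and when we remove such cells of dimension $>k$.

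Fix a finite simplicial complex $A$, possibly empty, and a map $a\colon A\to E$. A \emph{complex on $A$} is a sequence of finite relative CW complexes $(Y_i,A)$ of bounded dimension, with maps to $E$ extending $a$, whose closed cells have small diameter. Its dimension and its skeleta are always meant relative to $A$.

\begin{lemma}\label{skeleton}
For every $k\geq2$ there is a $k$-connected complex on $A$ of dimension $\leq k$.
\end{lemma}

\begin{proof}
Choose subdivisions $B_i$ of small mesh. Simplicial approximation and homotopy lifting give small homotopies $a\simeq a_i$ such that $pa_i$ is simplicial from a subdivision of $A$ to $B_i$. By induction over $\tau\in B_i$, use Fact \ref{wall}(a) to enlarge $(pa_i)\inv(\tau)\cup Y_i(\partial\tau)$ to a complex $Y_i(\tau)$ with a $k$-connected map to $E_\tau$. By the gluing lemma, $Y_i(D)\to E_D$ is $k$-connected for each subcomplex $D\subset B_i$. So a cell over $Y_i=Y_i(B_i)$ of dimension $\leq k$ can be trivialized over the union of the closed simplices which meet its image. Finally extend the homotopies $a_i\simeq a$ over the subcomplexes $Y_i(\tau)$ in turn. The extended homotopies are small.
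\end{proof}

Let $M\in\calc$. An \emph{$M$-family} of $k$-cells over $\bX$ consists of a small $\eps$ and, for each $x\in M_i$, a $k$-cell over the map $X_i(x,\eps_i)\to E(x,\eps_i)$. Its homology classes form an element of $H_k(E,\bX)(M)$, that is, a homomorphism $M\to H_k(E,\bX)$.

\begin{lemma}\label{hurewicz}
Let $k\geq3$ and let $\bX$ be $(k-1)$-connected. Then $H_j(E,\bX)=0$ for $j<k$. Every homomorphism $M\to H_k(E,\bX)$ is represented by an $M$-family, which is unique up to homotopy through $M$-families. If $H_k(E,\bX)=0$, then $\bX$ is $k$-connected.
\end{lemma}

\begin{proof}
By Lemma \ref{balls} we may use contractible open sets in place of balls. Let $\delta$ be small, and let $U$ be such a set of diameter $\leq\delta_i$. Attach cells of dimension $<k$ to $(X_i)_U$ to obtain a $(k-1)$-connected map $\hat X\to E_U$. Now trivialize these cells over $X_i$, one dimension at a time. This factors the inclusion of pairs, up to homotopy, as
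\[(E_U,(X_i)_U)\to(E_U,\hat X)\to(E_{U'},(X_i)_{U'}).\]
Here $U'$ is the $\eps_i$-neighborhood of $U$, for a small $\eps$ depending only on $\delta$. The relative Hurewicz theorem applies to the universal cover of the middle pair. This proves the first two claims.

For the last claim fix $\delta$. Let $\eps_i$ be the infimum of $1$ and of all numbers $\eps$ such that every $k$-cell over $X_i$ of diameter $\leq\delta_i$ is $\eps$-trivial. Whenever $\eps_i>0$, choose such a cell which is not $\eps_i/2$-trivial. These cells form a family. By uniqueness it is homotopic to a family of constant cells, so the cells are $\eta_i$-trivial for a small $\eta$. Hence $\eps_i<2\eta_i$.
\end{proof}

Now fix $m\geq3$ and $N\geq\max(m+1,\dim A)$.

\begin{definition}
An inclusion $\bK\subset\bZ$ of sequences of compact ENRs over $E$ is an \emph{expansion} if there are small strong deformation retractions $H_t$ of $Z_i$ onto $K_i$ with $H_1H_t=H_1$. We write $\bK\sim\bL$ if $\bK$ and $\bL$ have a common expansion $\bZ$ with $\dim Z_i\leq N$.
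\end{definition}

The basic example is the attachment of balls of small diameter along faces. Expansions are closed under composition and push-out, since adjunction spaces of compact ENRs are ENRs. So $\sim$ is an equivalence relation: for transitivity, glue the two common expansions along the middle term.

Let $\bW$ be an $(m-1)$-connected sequence of compact ENRs of dimension $\leq N$. We use two constructions.

For $\mu\colon M\to H_m(E,\bW)$, let $\bW[\mu]$ be obtained by attaching an $M$-family representing $\mu$. By Lemma \ref{excision}, $S(\bW[\mu],\bW)\simeq\Sigma^mM$, and the map to $H_m(E,\bW)$ is $\mu$.

For $J\in\calc$, let $\bW\langle J\rangle$ be obtained by wedging on an $(m-1)$-sphere at small distance from each point of $J_i$, mapped constantly to $E$. If $\bW$ is a complex on $A$, we take the wedge points in the $0$-skeleton. Then
\[H_m(E,\bW\langle J\rangle)=H_m(E,\bW)\oplus J,\]
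where $J$ is represented by the constant discs bounded by the spheres. Thus $\bW[\mu]$ expands to $\bW\langle J\rangle[\mu\oplus1]$.

The next two lemmas are controlled forms of arguments of Whitehead \cite{Wh}.

\begin{lemma}\label{slides}
Up to $\sim$, the sequence $\bW[\mu]$ depends only on $\bW$ and $\mu$. Moreover $\bW[\mu\alpha]\sim\bW[\mu]$ if $\alpha$ is a based isomorphism, or an automorphism with $[\alpha]=0$ in $K_1(\calc)$.
\end{lemma}

\begin{proof}
Two families representing $\mu$ are homotopic by Lemma \ref{hurewicz}. Attach copies of $D^m\times[0,1]$ along $S^{m-1}\times[0,1]$ by means of the homotopy. The result is a common expansion. A based isomorphism only relabels the cells.

Suppose next that $M=M'\oplus M''$ and $\alpha=1+\nu$ with $\nu\colon M''\to M'$. Then $\mu$ and $\mu\alpha$ agree on $M'$, and their restrictions to $M''$ agree in $H_m(E,\bW[\mu|_{M'}])$. So the first claim, applied to $\bW[\mu|_{M'}]$, settles this case.

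If $[\alpha]=0$, then some stabilization $\alpha\oplus1_J$ is a product of such block triangular automorphisms, by the Whitehead lemma. Apply the previous case repeatedly over $\bW\langle J\rangle$.
\end{proof}

\begin{lemma}\label{common}
Let $\bY$ and $\bY'$ be $(m-1)$-connected complexes on $A$ of dimension $\leq m-1$. They expand to complexes on $A$ of dimension $\leq m$ which have the same $(m-1)$-skeleton $\bW$ over $E$. This skeleton is $(m-1)$-connected.
\end{lemma}

\begin{proof}
Suppose that we have expansions $\bV$ and $\bV'$ with the same $(k-1)$-skeleton, where $0\leq k\leq m-1$. Each $k$-cell $e'$ of $V'_i$ is a cell over $V_i$. Trivialize it by a disc in the $k$-skeleton of $V_i$. Attach to $V_i$ a copy of $e'$, together with a $(k+1)$-cell between $e'$ and this disc, mapped to $E$ by the trivializing homotopy. This is an expansion of $\bV$. Do the same to $\bV'$ with the original $k$-cells of $\bV$. Now the $k$-skeleta agree. The last claim holds because removing $m$-cells preserves $(m-1)$-connectivity.
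\end{proof}

\section{Passage to the limit}\label{sec:limit}

We keep $A$, $m$ and $N$ as in the previous section. The goal of this section is the following relative existence result.

\begin{proposition}\label{relative}
If $o(p)=0$ and $S(E,A)$ has dimension $\leq m$, then $p$ has a compact ENR model of dimension at most $N$.
\end{proposition}

It is the combination of the next two lemmas.

\begin{lemma}\label{sequence}
Under these assumptions there is a complex $\bK$ on $A$ which is $k$-connected for all $k$ and satisfies $\bK\sim\bK^+$.
\end{lemma}

\begin{proof}
Let $\bY$ be an $(m-1)$-connected complex on $A$ of dimension $\leq m-1$. The complex $S(E,\bY)$ is the cone of $S(\bY,A)\to S(E,A)$, so it has dimension $\leq m$. By Lemma \ref{hurewicz} its homology is a projective module in degree $m$. The Euler classes of $S(A)$ and $S(\bY,A)$ vanish, and so does that of $S(E)$ by Proposition \ref{euler}. Hence this module is stably free. After wedging spheres onto $\bY$, we have an isomorphism $\mu\colon M\to H_m(E,\bY)$ with $M$ free. Then $H_*(E,\bY[\mu])=0$.

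Apply Lemma \ref{common} to $\bY$ and $\bY^+$. Pushing out the expansions shows that $\bY[\mu]$ and $\bY[\mu]^+$ expand to $\bW[\nu]$ and $\bW[\nu']$, for certain homomorphisms
\[\nu\colon G\to H_m(E,\bW),\qquad\nu'\colon G'\to H_m(E,\bW)\]
with $G$ and $G'$ free. Both are isomorphisms, because expansions preserve homology. By Lemma \ref{based} we may assume, after wedging spheres onto $\bW$ and stabilizing $\nu$ and $\nu'$, that there is a based isomorphism $\beta\colon G\to G'$. Put $\theta=\nu\inv\nu'\beta$.

The map $x\mapsto x-x^+$ is surjective on $\rprod_iH_1(B;\IK(p))$, as one sees by solving for the components recursively. By Proposition \ref{Ktheory} there is therefore an automorphism $\alpha$ of some $J\in\calc$ with
\begin{equation}\label{shift}
[\alpha]-[\alpha^+]=[\theta]\in K_1(\calc).
\end{equation}
Define $\bK=\bY\langle J\rangle[\mu\oplus\alpha]$. It is $(m-1)$-connected and $H_*(E,\bK)=0$. So it is $k$-connected for all $k$, by Lemma \ref{hurewicz}. With $\bW'=\bW\langle J\oplus J^+\rangle$ we have
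\[\bK\sim\bW'[\nu\oplus\alpha\oplus1],\qquad\bK^+\sim\bW'[\nu'\beta\oplus1\oplus\alpha^+].\]
The two isomorphisms in brackets differ by $\theta\oplus\alpha\inv\oplus\alpha^+$, whose class is zero by \eqref{shift}. Lemma \ref{slides} gives $\bK\sim\bK^+$.
\end{proof}

\begin{lemma}\label{limit}
Let $\bK=(f_i\colon K_i\to E)$ be as in Lemma \ref{sequence}. Then there is a compact ENR model $(X,\varphi)$ with $\dim X\leq N$. For large $i$, the map $\varphi$ is homotopic to a cell-like map $X\to K_i$ followed by $f_i$.
\end{lemma}

\begin{proof}
Discard finitely many terms. We have spaces $K_i\subset Z_i\supset K_{i+1}$ over $E$, and deformation retractions of $Z_i$ onto both subspaces with tracks of diameter $\leq\eps_i$, where $\eps$ is small. Put
\[X_1=K_1,\qquad X_{i+1}=X_i\cup_{K_i}Z_i.\]
The retraction $Z_i\to K_i$ gives a retraction $X_{i+1}\to X_i$. Let $X$ be the inverse limit, with projections $r_i\colon X\to X_i$. It is a compact metrizable space of dimension $\leq N$ which contains every $X_i$.

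The deformation of $Z_j$ onto $K_j$ gives a homotopy of self-maps of $X$ from $r_{j+1}$ to $r_j$, during which the coordinate in $X_j$ is constant. So the homotopies for $j\geq i$ can be concatenated continuously. The result is a deformation retraction of $X$ onto $X_i$ which preserves $r_i$. Each $X_i$ is locally contractible, and the sets $r_i\inv(O)$ with $O\subset X_i$ open form a basis. Hence $X$ is locally contractible. Being compact and finite-dimensional, it is an ENR.

Now use the retractions in the other direction. Define $c_i\colon X_i\to K_i$ by $c_1=\id$ and
\[c_{i+1}\colon X_i\cup_{K_i}Z_i\xrightarrow{c_i\cup\id}Z_i\to K_{i+1}.\]
By induction, $X_i$ deformation retracts onto $K_i$ preserving $c_i$. So $X$ deformation retracts onto $K_i$ preserving $c_ir_i$, and $c_ir_i$ is cell-like.

The maps $\varphi_i=f_ic_ir_i$ and $\varphi_{i+1}$ arise from one map $X\to Z_i$ by applying the two retractions. They are therefore homotopic with tracks of diameter $\leq2\eps_i$. These homotopies form a map $\Phi\colon X\times[1,\infty)\to E$. As $\eps$ is summable, $p\Phi$ extends over $X\times[1,\infty]$, by a map $q$ at $\infty$. Lift the homotopy of $p\Phi$ which pushes the second coordinate to $\infty$. We obtain $\Psi\colon X\times[1,\infty)\to E$ with $p\Psi_t=q$ for all $t$. Put $\varphi=\Psi_1$. Then $p\varphi=q$, and $\varphi\simeq\Psi_i\simeq\varphi_i$ with tracks of diameter at most $2\sum_{j\geq i}\eps_j$.

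It remains to check Fact \ref{criterion}(b). Let $(u,v)$ be a $k$-cell over $\varphi\colon X_U\to E_U$. The homotopy $\varphi\simeq\varphi_i$ and the deformation of $X$ onto $K_i$ turn it into a cell over $K_i$. Subdivide $D^k$ so that the simplices have diameter $\leq2^{-i}$ in $B$. Since $\bK$ is $k$-connected, we can trivialize the simplices one dimension at a time by small homotopies. Altogether this trivializes $(u,v)$ over a neighborhood of the compact set $pv(D^k)$ whose radius tends to zero as $i\to\infty$. For large $i$ the neighborhood lies in $U$.
\end{proof}

\section{The top-dimensional cells}\label{sec:top}

With $A=\emptyset$, Proposition \ref{relative} gives a model of dimension at most $\max(n+d,3)+1$. The extra dimension is removed by the following choice of $A$.

\begin{proposition}\label{core}
Let $N=\max(n+d,5)$. There are a finite simplicial complex $A$ of dimension $\leq N$ and a map $a\colon A\to E$ such that $S(E,A)$ has dimension $\leq N-1$.
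\end{proposition}

We need maps with highly connected preimages, of the kind provided by the theorem of Bestvina and Walsh on $UV^j$-maps (see \cite{BFM}). Since we have to prescribe arbitrary boundary values, we prove the case we use. As usual, $(-1)$-connected means non-empty.

\begin{lemma}\label{filling}
Let $j\geq-1$ and $l\geq2j+3$, and let $\sigma$ be a simplex. Every map $g_0\colon S^{l-1}\to\sigma$ extends to a map $g\colon D^l\to\sigma$ such that $\mathring D^l\cap g\inv(U)$ is $j$-connected for every non-empty convex relatively open $U\subset\sigma$.
\end{lemma}

\begin{proof}
Let $e=\dim\sigma$. We first construct $G\colon\IR^l\to\IR^l\times[0,1]^e$ by prescribing the level sets of its coordinates, as in Urysohn's lemma. For each coordinate $k$ and each dyadic level $t$ in its range, we choose closed subpolyhedra $M^-_{k,t}$ and $M^+_{k,t}$ of $\IR^l$, each the closure of the complement of the other. We require:
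\begin{itemize}
\item $M^-_{k,s}\cap M^+_{k,t}=\emptyset$ for $s<t$;
\item every \emph{block} $\Omega=\bigcap_k(M^+_{k,s_k}\cap M^-_{k,t_k})$, where $s_k<t_k$, is a compact $j$-connected PL $l$-manifold.
\end{itemize}
For $k\leq l$ and $t\in\IZ$, start with the half-spaces $x_k\leq t$ and $x_k\geq t$. For $k>l$, start with $M^-_{k,0}=M^+_{k,1}=\emptyset$. The blocks are then rectangular boxes.

Insert the other levels one at a time. Suppose that the new level $t$ of the coordinate $k$ lies between the adjacent old levels $t_-$ and $t_+$. Triangulate $\IR^l$ so that all sets chosen so far are full subcomplexes. Let $L$ be the union of $M^+_{k,t_+}$ and all simplices of dimension $\leq j+1$ which miss $M^-_{k,t_-}$. On the barycentric subdivision, let $h$ be the simplicial map to $[0,1]$ with $h\inv(1)=L$. Put
\[M^-_{k,t}=\{h\leq\tfrac12\},\qquad M^+_{k,t}=\{h\geq\tfrac12\}.\]
The first requirement holds. The new blocks are regular neighborhoods in old blocks, so they are manifolds. They are of two types.

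The first type is $\Omega\cap M^-_{k,t}\simeq\Omega-L$, where $\Omega$ is an old block with $t_k=t_+$. Here $M^+_{k,t_+}$ meets $\Omega$ only in its boundary, and the rest of $L$ has codimension at least $j+2$. So the block is $j$-connected by general position.

The second type is $\Omega\cap M^+_{k,t}\simeq\Omega\cap L$, where $\Omega$ has $s_k=t_-$. Let $\Omega'$ consist of the simplices of $\Omega$ which miss $M^-_{k,t_-}$. It is a deformation retract of $\Omega-M^-_{k,t_-}\simeq\Omega$. Now $\Omega\cap L$ is a subcomplex of $\Omega'$ containing its $(j+1)$-skeleton, so it is $j$-connected.

The functions $G_k(x)=\inf\{t:x\in M^-_{k,t}\}$ are continuous, and $|G_k(x)-x_k|\leq1$ for $k\leq l$. The preimage under $G$ of a relatively open box is exhausted by blocks, so it is $j$-connected. Boxes are closed under non-empty intersections, and connectivity of maps can be checked on such covers \cite[\S6.7]{tD}. Hence $G$ is $(j+1)$-connected over every open set.

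Identify $\IR^l$ radially with $\mathring D^l$, and identify $[0,1]^e$ with $\sigma$. Define
\[\Gamma\colon\mathring D^l\times\sigma\to\sigma,\qquad\Gamma(z,y)=|z|\,g_0(z/|z|)+(1-|z|)\,y.\]
The first component of $G$ extends by the identity over $S^{l-1}$, so $g=\Gamma G$ extends by $g_0$. Finally, $\Gamma\inv(U)$ is homeomorphic to the space of pairs $(z,y')$ with $y'\in U\cap\Gamma(\{z\}\times\sigma)$. The sets $\Gamma(\{z\}\times\sigma)$ grow as $z$ moves radially to $0$. So this space deforms onto $\{0\}\times U$ and is contractible. Its preimage under $G$ is therefore $j$-connected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Over a simplex $\sigma$ of $B$ we take all chains and cochains with coefficients in $R=\IZ\pi_1E_\sigma$.

\emph{Step 1: The complex $A$.} For each $\sigma$ choose a finitely generated projective $R$-module $P_\sigma$ of reduced class $-(-1)^{\dim\sigma}w(E_\sigma)$. It has a resolution $0\to R^{(\infty)}\to R^{(\infty)}\to P_\sigma\to0$. Realize this resolution by wedging $2$-spheres onto $E_\sigma$ and attaching $3$-cells along combinations of them. The resulting space retracts to $E_\sigma$.

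For a subcomplex $D\subset B$, let $E'(D)$ be the union of $E_D$ and the cells belonging to simplices of $D$. The chain complex of $(E'(\sigma),E'(\partial\sigma))$ is equivalent to
\[C_*(E_\sigma,E_{\partial\sigma})\oplus\Sigma^2P_\sigma.\]
It has dimension $\leq N$ and reduced Euler class zero. By Fact \ref{wall} and induction over $\sigma$, we obtain a finite complex $A$ of dimension $\leq N$, with subcomplexes $A(\sigma)$ satisfying $A(\sigma)\cap A(\tau)=A(\sigma\cap\tau)$, and compatible homotopy equivalences $A(\sigma)\to E'(\sigma)$. Using simplicial mapping cones for the cells, we may take $A$ to be simplicial. Composing with the retraction gives $a\colon A\to E$ such that
\begin{equation}\label{global}
a^*\colon H^k(E_\sigma,E_{\partial\sigma})\xrightarrow{\cong}H^k(A(\sigma),A(\partial\sigma))\qquad(k\geq3).
\end{equation}

\emph{Step 2: The map to $B$.} For a simplex $s$ of $A$ let $\sigma(s)$ be the smallest $\sigma$ with $s\subset A(\sigma)$. Define $g\colon A\to B$ by induction over the skeleta, with $g(s)\subset\sigma(s)$. If $\dim s=N-1+j$ with $j\in\{-1,0,1\}$, use Lemma \ref{filling} to extend over $s$. This is possible because $N\geq5$. The linear homotopy $pa\simeq g$ keeps $A(\sigma)$ in $\sigma$. Lifting it, we may assume that $pa=g$, and \eqref{global} still holds.

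Fix $\sigma$ and put $Z=A(\sigma)-A(\partial\sigma)$. Let $U\subset\sigma$ be non-empty, convex and relatively open. For an open simplex $\mathring s\subset Z$, Poincar\'e duality gives
\[H^k_c(\mathring s-\mathring s_U)\cong H_{\dim s-k}(\mathring s,\mathring s_U)=0\qquad(k\geq N-2).\]
Here $H_c^*$ is sheaf cohomology with compact supports. Induction over the simplices shows that $H_c^k(Z-Z_U)=0$ for $k\geq N-2$. Therefore
\begin{equation}\label{injective}
H^k_c(Z_U)\to H^k_c(Z)=H^k(A(\sigma),A(\partial\sigma))\text{ is injective for }k\geq N-1.
\end{equation}

\emph{Step 3: The dimension of $S(E,A)$.} Filter $A$ and $E$ by adding one simplex of $B$ at a time. By Lemma \ref{excision}, applied to the skeleta of fine subdivisions, $S(E,A)$ is an iterated extension of the cones $C_\sigma$ of the maps
\[S(A(\sigma),A(\partial\sigma))\to S(E_\sigma,E_{\partial\sigma}).\]
The same lemma represents $C_\sigma$ by a bounded complex of summands of objects of $\calc(\sigma)$. Write $[-,-]$ for morphisms in the derived category. It suffices to show that
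\begin{equation}\label{vanish}
[C_\sigma,\Sigma^kM]=0\qquad\text{for }k\geq N\text{ and }M\in\calc(\sigma).
\end{equation}
Indeed, if the top degree of the complex is at least $N$, then \eqref{vanish} makes the top differential split injective, and the complex can be shortened.

Fix $M$. For a pair $(X,X')$ over $E_\sigma$ put
\[h^k(X,X')=\colim_{\eps}\ \rprod_i\bigoplus_{y\in M_i}H^k\bigl(X,\,X'\cup X_{\sigma-U_y}\bigr),\qquad U_y=\sigma\cap O(py,\eps_i).\]
In the summand for $y$, identify the coefficient system with $\IZ\Pi E_\sigma(-,y)$. Evaluating cochains supported near the points $y$ on chains near points $x$ gives a matrix with entries in $\IZ\Pi(x,y)$, which vanish unless $x$ is near $y$. This defines a natural map
\[h^k(X,X')\to[S(X,X'),\Sigma^kM].\]

For a finite simplicial pair, compute the target from the simplicial chains of subdivisions of small mesh. Homomorphisms from these chains to $M$ are precisely the families of simplicial cochains supported at small distance from the points $y$. The subspaces $X'\cup X_{\sigma-U_y}$ are interleaved with subcomplexes as $\eps$ varies. So the natural map is an isomorphism, and in the definition of $h^k$ we may also use the groups $H^k_c((X-X')_{U_y})$. The map is an isomorphism for $(E_\sigma,E_{\partial\sigma})$ too. This pair is a retract, up to homotopy over $\sigma$, of $(\sigma,\partial\sigma)\times L$ for a finite complex $L$ dominating $F$, and both sides respect such homotopies.

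Now forget supports, that is, consider
\[h^k(X,X')\to\rprod_i\bigoplus_{y\in M_i}H^k(X,X').\]
For $(E_\sigma,E_{\partial\sigma})$ this map is bijective, since $p$ is a fibration and $\partial\sigma\cup(\sigma-U_y)$ deformation retracts onto $\partial\sigma$. For $(A(\sigma),A(\partial\sigma))$ it is injective if $k\geq N-1$, by \eqref{injective}. Together with \eqref{global}, this shows that
\[h^k(E_\sigma,E_{\partial\sigma})\to h^k(A(\sigma),A(\partial\sigma))\]
is bijective for $k\geq N-1$. The long exact sequence of the cone gives \eqref{vanish}.
\end{proof}

\section{The existence result}\label{sec:result}

\begin{proof}[Proof of Theorem \ref{main}]
The necessity in (i) and the lower bound in (ii) are Proposition \ref{necessity}. Conversely, let $F$ be finitely dominated with $o(p)=0$, and put $N=\max(n+d,5)$. Apply Proposition \ref{relative} with $m=N-1$ to the complex $A$ of Proposition \ref{core}. This yields a compact ENR model of dimension at most $N$.
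\end{proof}

\begin{remark}\label{disconnected}
For disconnected $B$ or $F$, a compact model can exist only if $E$ has finitely many components, and these can be treated separately. If $E$ and $B$ are connected, then $p$ is the composite of a fibration $\bar p\colon E\to\bar B$ with connected fiber and a covering $\bar B\to B$. A compact model forces this covering to be finite. In that case $p$ and $\bar p$ have the same compact models.
\end{remark}

\begin{proof}[Proof of Corollary \ref{explicit}]
In the Atiyah--Hirzebruch spectral sequence, the inclusion of the fiber factors through the edge map $H_0(B;K_0(\IZ\pi))\to H_0(B;\IK(p))$. This gives the first claim. The kernel of the edge map comes from differentials defined on subquotients of $H_r(B;K_{1-r}(\IZ\pi))$ with $r\geq2$. So it is zero if the negative $K$-groups vanish or if $n\leq1$. If $p$ is trivial, the projection to $F$ splits $\iota_*$.
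\end{proof}

\begin{proof}[Proof of Corollary \ref{ANR}]
Let $c\colon B'\to B$ be a cell-like map of compact ANRs. By Facts \ref{criterion}(b) and \ref{Qfacts}, a compact model of $c^*p$ is a compact model of $p$. Also, a model $X$ of $p$ gives the model $X\times Q$ of $p\times\id_Q$. So $p$ has a compact model if and only if $p\times\id_Q$ has one. Choose a finite complex $B'$ with $B'\times Q\cong B\times Q$, and let $h\colon B'\to B$ be the resulting homotopy equivalence. Then $p\times\id_Q$ is fiber homotopy equivalent to $h^*p\times\id_Q$, and Theorem \ref{main} applies to $h^*p$.

Every compact ENR is the cell-like image of a finite simplicial complex, namely of a mapping cylinder neighborhood in a high-dimensional Euclidean space \cite{Mi}, \cite[\S3]{Q1}. If $B$ is an ENR, apply this first to $B$, to obtain an ENR model from Theorem \ref{main}. Then apply it to that model.
\end{proof}

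\begin{example}\label{examples}
For the quaternion groups $Q_8\subset Q_{16}$, the restriction map $\widetilde K_0(\IZ Q_{16})\to\widetilde K_0(\IZ Q_8)$ is an isomorphism of groups of order two, both being generated by a Swan module \cite{Sw}. The negative $K$-groups of $\IZ Q_8$ vanish \cite{Ca}. By \cite{W1} there is a finitely dominated $Y$ with fundamental group $Q_{16}$ and $w(Y)\neq0$. Let $F$ be its double cover with fundamental group $Q_8$. Then $w(F)$ has order two.
\begin{enumerate}[(i)]
\item The projection $S^2\times F\to S^2$ has a compact ENR model.
\item Let $\IZ/2$ interchange the summands of $F\vee F$. Then $w(F\vee F)$ is the sum of two classes of order two which are interchanged, so it vanishes in the coinvariants. Hence $S^2\times_{\IZ/2}(F\vee F)\to\IR P^2$ has a compact ENR model, although $\chi(\IR P^2)\cdot w(F\vee F)\neq0$.
\item Let $\IZ/2$ act on $F$ by deck transformations. By Corollary \ref{explicit}, the fibration $E=S^2\times_{\IZ/2}F\to\IR P^2$ has no compact model. Yet $E$ is homotopy finite: its fundamental group is $Q_{16}$, and $w(E)$ restricts to $w(S^2\times F)=0$.
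\end{enumerate}
\end{example}

\section{Simple homotopy types}\label{sec:simple}

Forgetting all control gives a map $K_1(\calc)\to\rprod_i\Wh(\pi_1E)$. Under the isomorphism of Proposition \ref{Ktheory} it is $\asmb$ in each component, by construction.

\begin{proof}[Proof of Theorem \ref{simple}]
Let $X$ and $X'$ be compact models. Choose finite complexes $K_i$ and $K'_i$ for them as in the proof of Proposition \ref{necessity}. These represent the simple homotopy types of $X$ and $X'$. By Fact \ref{criterion}(c), the class $\varphi\inv\varphi'$ is represented by cellular maps $K'_i\to K_i$ which commute with the maps to $E$ up to small homotopies, and which have inverses up to small cellular homotopies.

So their algebraic mapping cone $C$, summed over all degrees, has a contraction $s$ in $\calc$. Replacing $s$ by $s\partial s$, we may assume $s^2=0$. Then $\partial+s\colon C_{\mathrm{odd}}\to C_{\mathrm{even}}$ is an isomorphism. After stabilization and composition with a based isomorphism (Lemma \ref{based}) it defines a class in $K_1(\calc)$. Based isomorphisms have no Whitehead torsion. Hence almost every component of this class assembles to the torsion of $\varphi\inv\varphi'$, which therefore lies in the image of $\asmb$.

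By the composition formula for torsion, it remains to realize each element $\asmb(c)$ relative to one particular model. Take the model $X$ constructed in the proof of Theorem \ref{main}. Let $\gamma$ be an automorphism in $\calc$ representing the constant sequence $c$. Then $\alpha\oplus\gamma$ also solves \eqref{shift}. It gives a complex $\bK'\supset\bK$ and a model $X'$ with the same dimension bound. The pair $(K'_i,K_i)$ has cells in two adjacent dimensions with boundary matrix $\gamma_i$, so its torsion is $\pm\asmb(c)$ for large $i$. By Lemma \ref{limit} and Fact \ref{Qfacts}, the same holds for $\varphi\inv\varphi'$. The sign does not depend on $c$.
\end{proof}

\begin{corollary}
Let $f\colon M\to B$ be a map from a compact $Q$-manifold to a finite connected simplicial complex, with connected homotopy fiber $F$. Factor $f$ as a homotopy equivalence $\lambda\colon M\to E$ followed by a fibration $p$. Then $f$ is homotopic to an approximate fibration if and only if $F$ is finitely dominated, $o(p)=0$, and for one (and then every) compact model $(X,\varphi)$ the torsion of $\varphi\inv\lambda$ vanishes in the cokernel of $\asmb$.
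\end{corollary}

\begin{proof}
A homotopy from $f$ to an approximate fibration lifts to a homotopy from $\lambda$ to a compact model. So the conditions are necessary by Theorems \ref{main} and \ref{simple}. If they hold, these theorems give a model for which $\varphi\inv\lambda$ is simple. By Fact \ref{Qfacts}, the resulting map $M\to X\times Q$ is homotopic to a homeomorphism. Its composite with the approximate fibration $X\times Q\to B$ is homotopic to $f$.
\end{proof}

\end{document}
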